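\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\Pr{\mathsf P}
\def\E{\mathsf E}
\def\Q{\mathsf Q}
\def\mR{\mathbb R}
\def\mS{\mathbb S}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\lam{\lambda}
\def\ep{\epsilon}
\def\dist{\operatorname{dist}}
\def\bc{\bar c}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf The Connectivity Threshold of AB Random Geometric Graphs}\\[0.2in]
{\bf Abstract}
\end{center}

\noindent
Take independent Poisson processes of intensities $n$ and $cn$ on the unit torus of dimension $d\ge2$, and join two points of the first whenever some point of the second is within distance $r$ of both. We determine the connectivity threshold $\rho_n$ of this graph for every $d$ and every $c$. With high probability it is the radius at which the last isolated vertex disappears, and $\min(c,2^d)\theta_dn\rho_n^d-b_n$ has a Gumbel limit, where $\theta_d$ is the volume of the unit ball. There is a phase transition at $c=2^d$. Below it $b_n=\log n$, and the vertex connectivity is of order $\log n$ as soon as it is positive. From $c=2^d$ on, $b_n-\log n\sim K(\log n)^{(d-1)/(d+1)}$, where $K$ is given by the free energy of a random interface. In the plane there is no further correction. This locates the transition suggested by Iyer and Yogeshwaran and proves a strong law predicted by Penrose.

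\medskip\noindent
{\sl AMS subject classifications}: Primary: 60D05, 05C80; Secondary: 60G70, 82B24.\\
{\sl Keywords:} Random geometric graph, connectivity, Poisson approximation, Widom--Rowlinson model, paraboloid growth process.

\section{Introduction}

The random geometric graph is obtained from a Poisson process of intensity $n$ on the $d$-dimensional unit torus by joining points at distance at most $r$. Its connectivity is well understood. With probability tending to one, the graph becomes connected, as $r$ grows, exactly when its last isolated vertex disappears. At that moment $n\theta_dr^d-\log n$ is asymptotically Gumbel (\cite{Penrose97}, \cite[Chapter 13]{Penrose03}).

The $AB$ random geometric graph was introduced in \cite{IY} as a continuum counterpart of $AB$ percolation. Besides the vertices there is an independent Poisson process of intensity $cn$, whose points we call {\it relays}. Two vertices are adjacent when they are within distance $r$ of a common relay. This describes a wireless network in which nodes can communicate only through a node of a second kind. Percolation in this model was studied further in \cite{Penrose14,Dereudre18}. Our subject is the connectivity threshold $\rho_n$.

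Iyer and Yogeshwaran gave almost sure upper and lower bounds for $\rho_n$, with different constants. They also proved a Poisson limit for the number of isolated vertices when $c<c_0$, where $c_0=1$ for $d\ge3$ and $1<c_0<4$ for $d=2$. They showed that their normalization fails for $c>2^d$, and suggested a phase transition at some $\tilde c\in[1,2^d]$. In the unit square, \cite{Penrose14} proved the strong law $\pi n\rho_n^2/\log n\to\max(1/c,1/4)$, and predicted its analogue on the torus in all dimensions. Sufficient conditions for connectivity appear in \cite{Kergorlay23}. The radius at which every vertex has a relay in range, which is a lower bound for $\rho_n$, is treated in \cite{Higgs25}. To our knowledge, no limit distribution for $\rho_n$ was known for any $c$ or $d$.

We obtain this distribution in all cases. There are two obvious ways for a vertex to be isolated. It may have no relay within distance $r$, which has probability $e^{-cn\theta_dr^d}$. Or it may have no other vertex within distance $2r$, which has probability $e^{-2^dn\theta_dr^d}$. The first expression turns out to be asymptotically exact for every $c<2^d$. The second is exact for no $c$. When $c\ge2^d$, the vertices slightly closer than $2r$ and the relays slightly closer than $r$ form two layers that avoid each other. The free energy of the interface between them multiplies the probability of isolation by an unbounded factor. In the plane, the outcome is that
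\[
c\pi n\rho_n^2-\log n\quad(c<4),\qquad\qquad 4\pi n\rho_n^2-\log n-K(\log n)^{1/3}\quad(c\ge4)
\]
converge to the standard Gumbel distribution.

Several ingredients come from earlier work. The half-balls at the two ends of a cluster and the use of the Brunn--Minkowski inequality follow \cite{Penrose14}. Our interface is the boundary of the paraboloid growth process, which arose in the study of random polytopes (\cite{Schreiber08,Calka13}). Two Poisson processes conditioned to avoid each other form the model of \cite{Widom70}, and a surface correction with exponent $1/3$ for its planar critical droplet is studied in \cite{Hollander19}. The identity (\ref{sumrule}) below is a version of the hard-wall sum rule from the theory of liquids.

Section~\ref{sec:iso} states our results on the probability of isolation, and Section~\ref{sec:conn} those on connectivity. They are proved in Sections~\ref{sec:iso_proofs} and~\ref{sec:conn_proofs}, in that order.

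\section{Isolation in the Continuum $AB$ Model}\label{sec:iso}

\subsection{Model Definition}

Fix $d\ge2$. We write $\|\cdot\|$ for volume, $B_x(r)$ for a closed ball and $O$ for the origin, and we set $B=B_O(1)$ and $\theta_d=\|B\|$. For $c>0$ let
\[
\bc=\min(c,2^d),\qquad \gamma=\frac{d-1}{d+1}.
\]
Let $\Phi^{(1)}$ and $\Phi^{(2)}$ be independent Poisson processes in $\mR^d$ of intensities $\lam$ and $c\lam$. Put $Y=\Phi^{(2)}\cap B$, and for a finite set $X$ put $\cC(X)=\bigcup_{x\in X}B_x(1)$.

\begin{defn}
Let $I=\{\Phi^{(1)}\cap\cC(Y)=\emptyset\}$ be the event that a vertex inserted at $O$ is isolated. Define
\[
q(\lam)=\Pr(I)=\E\exp(-\lam\|\cC(Y)\|),\qquad D(\lam)=\log q(\lam)+\bc\,\theta_d\lam .
\]
\end{defn}

The correction $D$ will be expressed through the following random surface.

\begin{defn}\label{def:h}
Let $\mathbb M$ be $\mR^{d-1}$, or a $(d-1)$-dimensional sphere with its geodesic distance. Let $\Pi$ be a Poisson process of unit intensity on $\mathbb M\times(0,\infty)$. For $x\in\mathbb M$, bounded $\Lambda\subset\mathbb M$ and $0\le t<1$, set
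\[
h(x)=\min_{(y,u)\in\Pi}\big(u+\dist(x,y)^2\big),\qquad F_\Lambda(t)=\log\E\exp\Big(t\int_\Lambda h\Big).
\]
With $\mathbb M=\mR^{d-1}$, the {\it free energy} is $\kappa_d(t)=\lim_{L\to\infty}L^{-(d-1)}F_{[0,L]^{d-1}}(t)$.
\end{defn}

We call $u$ the height of the point $(y,u)$. Lemma~\ref{lem:free} shows that the limit exists, and that it is positive and finite for $0<t<1$.

\subsection{Main Results}

We begin with an estimate that is uniform in $c$.

\begin{prop}\label{prop:q}
\begin{enumerate}
\item There is $C=C(d)$ such that $0\le D(\lam)\le C\lam^\gamma$ for all $c>0$ and $\lam\ge1$.
\item For fixed $c$, the function $q$ is smooth and strictly decreasing, and $(\log q)'(\lam)\to-\bc\,\theta_d$ as $\lam\to\infty$.
\end{enumerate}
\end{prop}

The order $\lam^\gamma$ is attained precisely when $c\ge2^d$.

\begin{thm}\label{thm:D}
Fix $c>0$ and let $\lam\to\infty$.
\begin{enumerate}
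\item If $c<2^d$, then $D(\lam)\to0$ exponentially fast.
\item If $c\ge2^d$, then $D(\lam)\sim d\theta_d\,\kappa_d(2^{d-1}/c)\,(c\lam)^\gamma$.
\item If $d=2$ and $c\ge4$, then $D(\lam)=2\pi\kappa_2(2/c)\,(c\lam)^{1/3}+o(1)$.
\end{enumerate}
\end{thm}

\section{Connectivity in $AB$ Random Geometric Graphs}\label{sec:conn}

\subsection{Model Definition}

Let $\cP^{(1)}_n$ (the vertices) and $\cP^{(2)}_m$ (the relays) be independent Poisson processes of intensities $n$ and $m$ on $[0,1]^d$ with the toroidal metric. For almost sure statements we take each process to be increasing in its intensity. We disregard the exponentially unlikely event that one of them has fewer than two points.

\begin{defn}
The graph $G_n(m,r)$ has vertex set $\cP^{(1)}_n$. Two vertices are adjacent if some relay is within distance $r$ of both. Let $W(r)$ be its number of isolated vertices, and let
\[
\rho_n(m)=\min\{r:G_n(m,r)\mbox{ is connected}\},\qquad M_n(m)=\min\{r:W(r)=0\}.
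\]
When $m=cn$ with $c$ fixed, we write $\rho_n$ for $\rho_n(cn)$.
\end{defn}

For $r<1/4$, scaling and the Mecke formula give
\begin{equation}\label{EW}
\E W(r)=nq(\lam),\qquad\mbox{where }\lam=nr^d,\quad c=m/n .
\end{equation}

\subsection{Main Results}

Our first theorem requires no relation between the two intensities.

\begin{thm}\label{thm:hit}
For every $d\ge2$, $\Pr(\rho_n(m)=M_n(m))\to1$ as $\min(m,n)\to\infty$.
\end{thm}

For fixed $c$, let $\lam_n$ be the solution of $nq(\lam_n)=1$, and put $b_n=\bc\,\theta_d\lam_n$. For $c\ge2^d$ put
\[
K=d\theta_d\,\kappa_d\Big(\frac{2^{d-1}}{c}\Big)\Big(\frac{c}{2^d\theta_d}\Big)^{\gamma}\in(0,\infty).
\]

\begin{thm}\label{thm:gumbel}
For every $d\ge2$, $c>0$ and $x\in\mR$,
\[
\Pr\big(\bc\,\theta_d\,n\rho_n^d-b_n\le x\big)\to\exp(-e^{-x})\qquad\mbox{as }n\to\infty .
\]
The centring satisfies
\[
b_n=\begin{cases}
\log n+o(1)&\mbox{if }c<2^d,\\
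\log n+(K+o(1))(\log n)^{\gamma}&\mbox{if }c\ge2^d,\\
\log n+K(\log n)^{1/3}+o(1)&\mbox{if }c\ge4\mbox{ and }d=2 .
\end{cases}
\]
\end{thm}

The first part of the next corollary shows that the transition point of \cite{IY} is $\tilde c=2^d$. The second is the strong law predicted in \cite{Penrose14}.

\begin{cor}\label{cor}
Fix $d\ge2$ and $c>0$.
\begin{enumerate}
\item Let $\beta>0$ and $cn\theta_dr_n^d=\log(n/\beta)$. If $c<2^d$, then $\E W(r_n)\to\beta$ and $W(r_n)$ converges in distribution to $Po(\beta)$. If $c\ge2^d$, then $\E W(r_n)\to\infty$.
\item Almost surely, $n\theta_d\rho_n^d/\log n\to\max(1/c,2^{-d})$.
\end{enumerate}
\end{cor}

The transition is also visible in the graph itself. Let $\chi_n$ be the vertex connectivity of $G_n(cn,\rho_n)$, the first connected graph in the process.

\begin{thm}\label{thm:jump}
If $c<2^d$, there is $a>0$ such that $\Pr(\chi_n\ge a\log n)\to1$. If $c\ge2^d$, then $\chi_n/\log n\to0$ in probability.
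\end{thm}

\begin{remark}
When $d\ge3$ and $c\ge2^d$, the centring is specified exactly by the equation $nq(\lam_n)=1$, but we find only its first two terms. We have no closed formula for $\kappa_d$. As in \cite{IY}, we work on the torus and do not treat boundary effects.
\end{remark}

\section{Proofs for Section~\ref{sec:iso}}\label{sec:iso_proofs}

The letters $b$ and $C$ denote positive constants that may change from line to line. We use two elementary facts. If $s\in[0,1]$ and $z=1-s^d$, the binomial theorem gives
\begin{equation}\label{binom}
(1+s)^d\ge1+(2^d-1)s^d=2^d(1-z)+z .
\end{equation}
If $|y|=s\le1$ and the unit vector $\omega$ makes an angle $\phi$ with $y$, then $B_y(1)$ meets the ray from $O$ through $\omega$ in a segment that starts at $O$ and has length
\begin{equation}\label{ray}
R_y(\omega)=s\cos\phi+\sqrt{1-s^2\sin^2\phi}\ \ge\ (1+s)\cos\phi .
\end{equation}

\begin{lem}\label{lem:half}
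Let $\mathbb H$ be an open half-space with $O$ on its boundary. Let $q_+$ be the probability that $\Phi^{(1)}\cap\mathbb H$ avoids $\cC(Y\cap\mathbb H)$. There is $C=C(d)$ such that, for all $c>0$ and $\lam\ge1$,
\[
q_+\le\exp\big(-\tfrac12\bc\,\theta_d\lam+C\lam^\gamma\big).
\]
\end{lem}

\begin{proof}
Since $q_+$ decreases with $c$, we may assume $c\le2^d$. Put $\eta=\lam^{-1/(d+1)}$. Divide $\mathbb H$ into at most $C\lam^\gamma$ cones with apex $O$, each of angular diameter at most $\eta$. Let $\Gamma$ be one of them, and let $v=\|\Gamma\cap B\|\le C\eta^{d-1}$.

With probability $e^{-c\lam v}$ the set $Y\cap\Gamma$ is empty. Otherwise let $s$ be the largest norm of its points. The variable $z=1-s^d$ has the defective density $c\lam ve^{-c\lam vz}$ on $[0,1]$. By (\ref{ray}), $\cC(Y\cap\Gamma)$ contains all points of $\Gamma$ of norm at most $(1+s)\cos\eta$. As $\lam v\eta^2\le C$, the mean number of points of $\Phi^{(1)}$ in that set is at least $\lam v(1+s)^d-C$. By (\ref{binom}), $cz+(1+s)^d\ge c+z$. So the probability that $\Phi^{(1)}\cap\Gamma$ avoids $\cC(Y\cap\Gamma)$ is at most
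\[
e^{-c\lam v}+C\int_0^1c\lam v\,e^{-\lam v(c+z)}\,dz\le Ce^{-c\lam v}.
\]
These events are independent for different cones, and the volumes $v$ add up to $\theta_d/2$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:q}.}
(1) The event $I$ occurs if $Y=\emptyset$, and also if $\Phi^{(1)}$ misses $B_O(2)$. Hence $D\ge0$. The upper bound follows from $q\le q_+^2$.

(2) Summing over the numbers of points of $\Phi^{(1)}$ in $B_O(2)$ and of $\Phi^{(2)}$ in $B$ shows that $S(\lam)=e^{(2^d+c)\theta_d\lam}q(\lam)$ is an entire power series with nonnegative coefficients. Thus $q$ is analytic. It is also nonincreasing and nonconstant, hence strictly decreasing. Moreover $\log S$ is a convex function of $\log\lam$, and by (1), $\log S(\lam)=A\lam+o(\lam)$ with $A=(2^d+c-\bc)\theta_d$. Comparing the derivative with difference quotients gives, for every $\ep>0$,
\[
A\,\frac{1-e^{-\ep}}{\ep}+o(1)\le(\log S)'(\lam)\le A\,\frac{e^{\ep}-1}{\ep}+o(1).
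\]
Hence $(\log S)'\to A$. \qed

\medskip
The next lemma describes $Y$ on the event $I$. Call $Y$ {\it $\delta$-dense} if it meets $B_\omega(\delta)$ for every unit vector $\omega$.

\begin{lem}\label{lem:BM}
Fix $c,\delta>0$. There is $b>0$ such that the following holds for large $\lam$.
\begin{enumerate}
\item If $c<2^d$, then $\Pr(I,\,Y\ne\emptyset)\le e^{-(c\theta_d+b)\lam}$.
\item If $c\ge2^d$, then $\Pr(I,\,Y\ne\emptyset,\,Y\mbox{ is not $\delta$-dense})\le e^{-(2^d\theta_d+b)\lam}$.
\end{enumerate}
\end{lem}

\begin{proof}
Divide $B$ into finitely many sets of diameter at most $\ep$, and let $Y^\ep$ be the union of those that meet $Y$. Let $A$ be a nonempty possible value of $Y^\ep$, and write $\|A\|=\theta_ds^d$ and $z=1-s^d$. Then $\Pr(Y^\ep=A)\le e^{-c\theta_d\lam z}$. On this event $\cC(Y)$ contains $A+B_O(1-\ep)$, whose volume is at least $\theta_d(1+s-\ep)^d$ by the Brunn--Minkowski inequality. By (\ref{binom}),
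\[
\Pr(I,\,Y^\ep=A)\le\exp\big(-\theta_d\lam\,[2^d+(c+1-2^d)z]+C\ep\lam\big).
\]
If $c<2^d$, the square bracket is at least $\min(2^d,c+1)>c$. If $c\ge2^d$, it is at least $2^d+z$. When $Y$ is not $\delta$-dense and $\ep<\delta/2$, the set $Y^\ep$ misses some $B_\omega(\delta/2)$, so $z$ is bounded below in terms of $\delta$ and $d$. In both cases choose $\ep$ small and sum over $A$. The number of terms does not depend on $\lam$.
\end{proof}

We turn to the surface $h$. We shall use the Harris inequality, by which bounded decreasing functions of a Poisson process are positively correlated (\cite[Theorem 20.4]{Last17}). It extends to nonnegative functions by monotone convergence.

\begin{lem}\label{lem:free}
Let $0<t<1$. The limit $\kappa_d(t)$ exists, is positive and finite, and is continuous in $t$. If $\mS$ is a sphere whose radius tends to infinity, then $F_\mS(t)/\|\mS\|\to\kappa_d(t)$.
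\end{lem}

\begin{proof}
{\sc Step 1: Bounds.} Let $\Lambda$ be a cube of side at least $1$, or a sphere of radius at least $1$. Divide it into cells $\Lambda_i$ of diameter at most $1$ and volume between $b$ and $C$. On the sphere, take the Voronoi cells of a maximal $\frac12$-separated set. Let $T_i$ be the least height of a point of $\Pi$ over $\Lambda_i$. The variables $\|\Lambda_i\|T_i$ are independent standard exponentials, and $h\le T_i+1$ on $\Lambda_i$. Together with Jensen's inequality this gives
\begin{equation}\label{Fbound}
bt\|\Lambda\|\le F_\Lambda(t)\le\sum_i\big(t\|\Lambda_i\|-\log(1-t)\big)\le C(t)\|\Lambda\| .
\end{equation}
Since $F_\Lambda$ is convex and nonnegative, $F_\Lambda/\|\Lambda\|$ is Lipschitz on each interval $[0,t]$, uniformly in $\Lambda$. By the Harris inequality, $F_\Lambda(t)$ is superadditive in $\Lambda$. Hence $\kappa_d(t)$ exists and equals $\sup_LL^{-(d-1)}F_{[0,L]^{d-1}}(t)$. Its stated properties follow.

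{\sc Step 2: Lower bound on the sphere.} Fix $L,H>1$. As the radius grows, all but a fraction $o(1)$ of $\mS$ can be covered by disjoint {\it tiles}. Each tile is the image of $[0,L]^{d-1}$ under a chart that is defined on its $2\sqrt H$-neighbourhood and distorts distances by a factor $1+o(1)$. To construct them, cover most of the unit sphere by small disjoint coordinate patches and cut these into cubes.

The function $h\wedge H$ is bounded. Its value at $x$ depends only on points of $\Pi$ of height at most $H$ that lie within distance $\sqrt H$ of $x$. So for every $\tau$, the quantity $\log\E\exp(\tau\int_{\rm tile}h\wedge H)$ converges, uniformly over the tiles, to the same quantity for $[0,L]^{d-1}\subset\mR^{d-1}$. Apply the Harris inequality to the tiles, and then let $H\to\infty$ and $L\to\infty$. This gives $\liminf F_\mS(t)/\|\mS\|\ge\kappa_d(t)$.

{\sc Step 3: Upper bound on the sphere.} On the cell $\Lambda_i$ we have
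\[
h\le h\wedge H+(T_i-H)_++{\bf 1}\{T_i>H-1\}.
\]
Let $N$ be the number of cells with $T_i>H-1$. Condition on the points of height at most $H$. This determines $h\wedge H$ and $N$, and the nonzero variables $\|\Lambda_i\|(T_i-H)_+$ are then independent standard exponentials. Thus
\[
e^{F_\mS(t)}\le\E\Big[C_1^N\exp\Big(t\int_\mS h\wedge H\Big)\Big],
\]
where $C_1$ depends only on $t$ and $d$. Take $p\in(1,1/t)$, with conjugate exponent $p'$. The variable $N$ is a sum of at most $C\|\mS\|$ independent indicators, each of mean at most $e^{-b(H-1)}$. By H\"older's inequality,
\[
F_\mS(t)\le\log\E\exp\Big(pt\int_\mS h\wedge H\Big)+C\,C_1^{p'}e^{-b(H-1)}\|\mS\| .
\]
Delete from each tile the points within distance $\sqrt H$ of its complement. The integrals of $h\wedge H$ over the remaining sets are independent. The rest of $\mS$ has volume at most $(C\sqrt H/L+o(1))\|\mS\|$. Therefore
\[
\limsup F_\mS(t)/\|\mS\|\le\kappa_d(pt)+CH^{3/2}/L+C\,C_1^{p'}e^{-b(H-1)} .
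\]
Let $L\to\infty$, then $H\to\infty$, and finally $p\downarrow1$.
\end{proof}

\begin{lem}\label{lem:compare}
Fix $c\ge2^d$. Let $t=2^{d-1}/c$ and $\eta=(c\lam)^{-1/(d+1)}$, and let $\mS$ be the sphere of radius $1/\eta$. As $\lam\to\infty$,
\[
D(\lam)=F_\mS(t)+O\big(\eta^{4/(d+1)}\|\mS\|\big)+o(1).
\]
\end{lem}

\begin{proof}
Send $y\in Y$ of norm $s$ to the point $(y/(s\eta),u)$, where $u=(1-s^d)/(d\eta^2)$. The image of $Y$ is a Poisson process of unit intensity on $\mS\times(0,1/(d\eta^2))$. Extend it to a process $\Pi$ as in Definition~\ref{def:h}, and put
\[
J=\int_\mS h,\qquad h^*=\max_\mS h,\qquad J'=\lam\big(2^d\theta_d-\|\cC(Y)\|\big).
\]
Then $e^{D(\lam)}=\E e^{J'}$. The set $\cC(Y)$ is star-shaped about $O$, so for $Y\neq\emptyset$,
\[
J'=\lam\int_{|\omega|=1}\min_{y\in Y}f_y(\omega)\,d\omega,\qquad f_y(\omega)=\frac{2^d-R_y(\omega)^d}{d}.
\]
With $\phi$ as in (\ref{ray}), let $w=(1-s^d)/d+\phi^2$. This is $\eta^2$ times the contribution of $y$ to the minimum that defines $h(\omega/\eta)$. Taylor expansion gives $R_y(\omega)=2-w+O(w^2)$, and so $f_y(\omega)=2^{d-1}w+O(w^2)$. Also, $f_y(\omega)$ is bounded away from zero when $w$ is. Since $2^{d-1}\lam\eta^{d+1}=t$, there is a constant $w_0\in(0,1/d)$ such that
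\begin{equation}\label{JJ}
|J'-tJ|\le C\eta^2h^*J\qquad\mbox{on }\{\eta^2h^*\le w_0\}.
\end{equation}
As $t\le1/2$, we can take $w_0$ so small that $J'\le\frac23J$ on this event. If $\eta^2h^*>w_0$, then $Y$ is not $\delta$-dense, for some $\delta$ depending only on $w_0$ and $d$. By Lemma~\ref{lem:BM},
\begin{equation}\label{far}
\E[e^{J'};\,\eta^2h^*>w_0]\le e^{(2^d-c)\theta_d\lam}+e^{-b\lam}\le2 .
\end{equation}

Let $2\le H\le\eta^{-2}$. If $h^*>H$, then some point of a fixed maximal $\frac12$-separated subset of $\mS$ has no point of $\Pi$ of height at most $H/2$ within distance $\sqrt H/4$. Hence $\Pr(h^*>H)\le C\|\mS\|\exp(-bH^{(d+1)/2})$. Take $H=A\|\mS\|^{2/(d+1)}$, with $A$ a large constant. By H\"older's inequality and (\ref{Fbound}), for large $\lam$,
\begin{equation}\label{high}
\E[e^{2J/3};\,h^*>H]\le e^{\frac89F_\mS(3/4)}\,\Pr(h^*>H)^{1/9}\le1 .
\end{equation}
Put $\ep=C\eta^2H=O(\eta^{4/(d+1)})$. Combining (\ref{JJ})--(\ref{high}), we get
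\[
e^{F_\mS(t-\ep)}-1\le e^{D(\lam)}\le e^{F_\mS(t+\ep)}+3 .
\]
The result follows because $F_\mS(t-\ep)\to\infty$ and $F_\mS/\|\mS\|$ is uniformly Lipschitz on $[0,2/3]$.
\end{proof}

In the plane $\mS$ is a circle, and Lemma~\ref{lem:free} holds with no boundary or constant term.

\begin{lem}\label{lem:circle}
Let $d=2$, $0<t<1$ and $\kappa=\kappa_2(t)$. Let $\Xi(\ell)=e^{F_\mS(t)}$, where $\mS$ is the circle of length $\ell$. Then $e^{-\kappa\ell}\,\Xi(\ell)\to1$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
{\sc Step 1: A sum rule.} Define a measure $\Q$ as follows. The process $\Pi$ has density $e^{t\int h}/\Xi(\ell)$ with respect to its Poisson law. Given $\Pi$, a second process $\Pi'$ is Poisson with intensity $t$ on the region $\{0<u<h(x)\}$. For a finite configuration $X=\{(x_i,u_i)\}_{i\le j}$ put
\[
g(y)=\max_i\big(u_i-\dist(x_i,y)^2\big)_+ ,
\]
with $g=0$ if $j=0$. Give $X$ the {\it weight}
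\[
\frac{t^j}{j!}\,e^{-\int g}\prod_{i}dx_i\,du_i .
\]
The configuration $X$ lies below the graph of $h$ exactly when $\Pi$ lies above the graph of $g$. Hence the total weight is $\Xi(\ell)$, and the law of $\Pi'$ is the normalized weight. Given $\Pi'$, the process $\Pi$ is Poisson with unit intensity above the graph of the corresponding $g$.

We compute in two ways the $\Q$-probability that $\Pi$ has no point of height less than $\ep$. Under the Poisson law this event has probability $e^{-\ep\ell}$, and conditioning on it adds $\ep$ to $h$. Alternatively, we may condition on $\Pi'$. The result is
\begin{equation}\label{sumrule}
\E_\Q\exp\Big(-\int_\mS(\ep-g)_+\Big)=e^{-(1-t)\ep\ell}.
\end{equation}
Differentiating at $\ep=0$ and using rotation invariance, we get $\Q(g(0)=0)=1-t$.

{\sc Step 2: Bounds of constant order.} Let $Z(\ell)$ be the total weight of the configurations on the line with $\{g>0\}\subset(0,\ell)$. Cutting the circle at $0$ shows that $Z(\ell)=(1-t)\Xi(\ell)$. Clearly $Z(\ell+\ell')\ge Z(\ell)Z(\ell')$.

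A process with a positive density $f$ with respect to a finite Poisson process is positively associated if $f(X\cup\{z\})/f(X)$ is increasing in $X$ (\cite{Georgii97}). The density $e^{-\int g}$ has this property, since $\int g$ is the area of a union of sets, one for each point. Restricting to bounded heights and passing to the limit, we find on the circle of length $\ell+\ell'$ that
\[
\frac{Z(\ell)Z(\ell')}{\Xi(\ell+\ell')}=\Q\big(g(0)=g(\ell)=0\big)\ge(1-t)^2 .
\]
So $\Xi$ is submultiplicative, while $Z$ is supermultiplicative. Both have growth rate $\kappa$ by Lemma~\ref{lem:free}. Hence $Z(\ell)\le e^{\kappa\ell}\le\Xi(\ell)$, that is,
\begin{equation}\label{pbound}
1-t\le p(\ell)\le1,\qquad\mbox{where }p(\ell)=e^{-\kappa\ell}Z(\ell).
\end{equation}

{\sc Step 3: Renewal.} The weight factorizes over the components of $\{g>0\}$. Let $dx\,\nu(ds)$ be the weight of the configurations on the line for which $\{g>0\}$ is the single interval $(x,x+s)$. Then
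\begin{equation}\label{series}
Z(\ell)=1+\sum_{k\ge1}\int\frac{(\ell-s_1-\dots-s_k)_+^k}{k!}\,\nu(ds_1)\cdots\nu(ds_k).
\end{equation}
Write $\hat\nu(z)=\int e^{-zs}\nu(ds)$. For $z>\kappa$, the Laplace transform of $Z$ is finite and equals $\sum_{k\ge0}z^{-k-1}\hat\nu(z)^k=1/(z-\hat\nu(z))$. By (\ref{pbound}),
\[
z-\kappa\le z-\hat\nu(z)\le(z-\kappa)/(1-t).
\]
Letting $z\downarrow\kappa$, we get $\hat\nu(\kappa)=\kappa$ and $\mu:=1+\int se^{-\kappa s}\nu(ds)<\infty$.

Consider the alternating renewal process that begins with a gap, whose gaps are exponential with rate $\kappa$, and whose other intervals have law $\kappa^{-1}e^{-\kappa s}\nu(ds)$. By (\ref{series}), $p(\ell)$ is the probability that $\ell$ falls in a gap. The renewal theorem gives $p(\ell)\to1/\mu$.

Now return to the circle, and decompose according to the component of $\{g>0\}$ that contains $0$, if there is one. An arc of length $s$ containing $0$ has a set of positions of measure $s$. Therefore, by dominated convergence,
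\[
e^{-\kappa\ell}\,\Xi(\ell)\,\Q(\min g=0)=p(\ell)+\int_0^\ell s\,p(\ell-s)\,e^{-\kappa s}\nu(ds)\ \longrightarrow\ \frac{1+(\mu-1)}{\mu}=1 .
\]

{\sc Step 4: The function $g$ has a zero.} It remains to show that $\Q(\min g>0)\to0$. We have $\E_\Q h(0)=F'_\mS(t)/\ell\le C$ for large $\ell$. If $0<g(0)<\ep$, then $\Pi'$ has a point with $0<u-\dist(x,0)^2<\ep$. Hence
\[
\Q(0<g(0)<\ep)\le t\ep\int_\mS\Q\big(h(x)>\dist(x,0)^2\big)\,dx\le2t\ep\,\E_\Q\sqrt{h(0)}\le C\ep .
\]
On $\{\min g>0\}$, the exponential in (\ref{sumrule}) is at least $1-\ep\,\|\{0<g<\ep\}\|$. It follows that
\[
\Q(\min g>0)\le e^{-(1-t)\ep\ell}+C\ep^2\ell .
\]
Take $\ep=\ell^{-2/3}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:D}.}
Part (1) follows from Lemma~\ref{lem:BM}, because $\Pr(Y=\emptyset)=e^{-c\theta_d\lam}$. The sphere in Lemma~\ref{lem:compare} has $\|\mS\|=d\theta_d(c\lam)^\gamma$, so part (2) follows from that lemma and Lemma~\ref{lem:free}. When $d=2$, the first error term in Lemma~\ref{lem:compare} is $O(\eta^{1/3})$, and Lemma~\ref{lem:circle} gives part (3). \qed

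\section{Proofs for Section~\ref{sec:conn}}\label{sec:conn_proofs}

We write $\lam=nr^d$, $c=m/n$ and $q=q(\lam)$. In the next three lemmas distances are measured in units of $r$, so that vertices and relays have intensities $\lam$ and $c\lam$. We assume there that, for a fixed $a>0$,
\begin{equation}\label{range}
c\ge a,\qquad a\log n\le\lam\le a^{-1}\log n .
\end{equation}
The ratio $c$ may depend on $n$ unless stated otherwise. By Proposition~\ref{prop:q}, if $c$ is bounded below and $nq$ has a positive finite limit, then $\bc\,\theta_d\lam\sim\log n$, so (\ref{range}) holds for some $a$.

A set of vertices is {\it separated} if no edge joins it to the remaining vertices. A vertex is {\it covered} if it has a relay within distance $1$. Let $N_R$ be the number of vertices that belong to some separated set with at least two elements and diameter at most $R$.

\begin{lem}\label{lem:small}
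Assume (\ref{range}) and fix $R\ge1$.
\begin{enumerate}
\item $\E N_R=o(nq)$.
\item If $c<2^d$ is fixed, then the expected number of covered vertices in components of diameter at most $R$ is $O(nq\,e^{-b\lam})$, for some $b>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<\delta\le1$. First consider a separated set $S$ with diameter in $(\delta,R]$. Choose $x_1,x_2\in S$ realizing the diameter. Then $S$ lies in the closed slab between the hyperplanes through $x_1$ and $x_2$ orthogonal to $x_2-x_1$. Let $e$ be a unit vector orthogonal to $x_2-x_1$, chosen as a measurable function of $x_2-x_1$. Let $x_3\in S$ maximize $x\cdot e$, and put
\[
A=\{x\mbox{ in the open slab}:\ x\cdot e>x_3\cdot e,\ |x-x_3|\le\tfrac12\}.
\]
Then $\|A\|\ge b\delta$. The set $A$ and the two open half-spaces outside the slab are disjoint, and none of them meets $S$.

Since $S$ is separated, the event of Lemma~\ref{lem:half} occurs at $x_1$ and at $x_2$, in the respective half-spaces. Also, $A$ cannot contain both a vertex and a relay, for that vertex would be adjacent to $x_3$. For given $x_1,x_2,x_3$ these three events are independent. Since $D\ge0$, their joint probability is at most
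\[
2q_+^2e^{-b\lam\delta}\le2q\exp(C\lam^\gamma-b\lam\delta).
\]
Apply the Mecke formula to a vertex of $S$ together with $x_1,x_2,x_3$, allowing coincidences among them. The expected number of vertices in such sets is at most
\begin{equation}\label{medium}
Cn\lam^3q\exp(C\lam^\gamma-b\lam\delta).
\end{equation}

Next, let $E$ be the event that a vertex inserted at $O$ has no neighbour outside $B_O(\delta)$. It occurs whenever that vertex lies in a separated set of diameter at most $\delta$. The events $E$ and $E\cap\{Y\ne\emptyset\}$ are independent of the vertices in $B_O(\delta)$. If $E$ occurs and there is no such vertex, then $I$ occurs. Therefore
\begin{align}
\Pr\big(E,\ \Phi^{(1)}\cap B_O(\delta)\ne\emptyset\big)&\le\big(e^{\theta_d\lam\delta^d}-1\big)q,\label{tiny1}\\
\Pr(E,\ Y\ne\emptyset)&\le e^{\theta_d\lam\delta^d}\,\Pr(I,\,Y\ne\emptyset).\label{tiny2}
\end{align}
For (1), take $\delta=\lam^{-\alpha}$ with $1/d<\alpha<2/(d+1)$, which is possible because $d\ge2$. Then $\lam\delta^d\to0$ and $\lam\delta=\lam^{1-\alpha}$ with $1-\alpha>\gamma$, so (\ref{medium}) and (\ref{tiny1}) give the claim. For (2), take $\delta$ to be a small constant and use (\ref{medium}), (\ref{tiny2}) and Lemma~\ref{lem:BM}.
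\end{proof}

Divide the torus into equal cubic {\it cells} of side between $1/(4\sqrt d)$ and $1/(2\sqrt d)$.

\begin{lem}\label{lem:large}
Assume (\ref{range}). There is $R=R(a,d)\ge5$ such that for large $n$, with probability at least $1-1/n$, at most one component has diameter greater than $R$.
\end{lem}

\begin{proof}
Call a cell {\it full} if it contains both a vertex and a relay. Vertices in the same full cell, or in full cells sharing a face, are adjacent. A cell fails to be full with probability at most $2n^{-b}$, where $b=b(a,d)$.

Let $k=\lceil3/b\rceil$, $J=\lceil8\sqrt d\,\rceil+1$ and $L=J(k+1)$. An edge has length at most $2$, so it changes each coordinate of the cell index by at most $J$. A {\it block} is a cube of $(2L+1)^d$ cells, and there are at most $Cn$ blocks. With probability at least $1-1/n$, every block contains at most $k$ cells that are not full. Suppose this holds.

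A {\it layer} of a block consists of its cells with one coordinate fixed. Call the layer {\it clean} if all its cells are full. Each block has a clean layer in every direction, and layers in different directions intersect. So the vertices in the clean layers of a block lie in one component. Two blocks that differ by a shift of one cell have overlapping clean layers, because $d\ge2$ and $2L+1>2k$. Hence this component is the same for all blocks.

A component of diameter greater than $R=L+1$ contains a path from the central cell of some block to the outside of that block. Before leaving the block, the path has vertices in more than $k$ parallel layers. One of these is clean, so the component is the one just described.
\end{proof}

Fix $R$ as in Lemma~\ref{lem:large}. The two lemmas show that, under (\ref{range}),
\begin{equation}\label{disc}
\Pr\big(G_n(m,r)\mbox{ is not connected}\big)\le(1+o(1))\,nq+1/n .
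\end{equation}

\begin{lem}\label{lem:poisson}
If (\ref{range}) holds and $nq\to\beta\in(0,\infty)$, then $W(r)$ converges in distribution to $Po(\beta)$.
\end{lem}

\begin{proof}
Let $\xi_i$ be the indicator that cell $i$ contains an isolated vertex. Write $i\sim j$ if the cells $i$ and $j$ are within distance $4$, including the case $i=j$. This defines a dependency graph of bounded degree. By \cite[Theorem 2.1]{Penrose03}, the total variation distance between $\sum_i\xi_i$ and the Poisson law with the same mean is at most
\[
3\sum_{i\sim j}\E\xi_i\,\E\xi_j+3\sum_{i\sim j,\ i\ne j}\E\xi_i\xi_j ,
\]
the sums being over ordered pairs. The first sum is $O((nq)^2r^d)$. Two isolated vertices form a separated set, so the second sum is at most $C\,\E N_R$. For the same reason $0\le W(r)-\sum_i\xi_i\le N_R$. Lemma~\ref{lem:small} and (\ref{EW}) complete the proof.
\end{proof}

We now return to the original units. The following lower bound is proved as in \cite[Proposition 5.1]{IY}.

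\begin{lem}\label{lem:lower}
Fix $0<a<1$. Let $N=\min(m,n)$ and $\min(m,2^dn)\,\theta_dr^d=a\log N$. There is $b>0$ such that $\Pr(M_n(m)\le r)\le\exp(-N^b)$ for large $N$.
\end{lem}

\begin{proof}
Choose $\ep\in(0,1)$ with $a(1+\ep)^d<1$, and take at least $N/(C\log N)$ disjoint balls of radius $3r$. If $m\le2^dn$, ask in each ball for a vertex within $\ep r$ of the centre and no relay within $(1+\ep)r$. If $m>2^dn$, ask for exactly one vertex within $(2+\ep)r$ of the centre, lying within $\ep r$ of it. These events are independent. Each has probability at least $\frac12N^{-a(1+\ep)^d}$, and each produces an isolated vertex.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:hit}.}
It suffices to treat separately sequences with $m\ge n/2$ and sequences with $m<n/2$.

Suppose $m\ge n/2$. Fix $\beta>0$ and choose $r$ with $nq(nr^d)=\beta$. For each $\ep>0$, Proposition~\ref{prop:q} gives $nq(n(1+\ep)^dr^d)\to0$. By (\ref{disc}) and Lemma~\ref{lem:poisson},
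\begin{equation}\label{window}
\Pr\big(r<M_n(m)\le\rho_n(m)\le(1+\ep)r\big)\to1-e^{-\beta}.
\end{equation}
By Lemmas~\ref{lem:small} and~\ref{lem:large}, with probability tending to one, $G_n(m,r)$ consists of one large component and of isolated vertices at mutual distances greater than $5r$. No two of the latter are adjacent at any radius $r'\le2r$. So for $r'\in[r,2r]$, the graph $G_n(m,r')$ is connected as soon as it has no isolated vertex. Use (\ref{window}) with $\ep=1$, and let $\beta\to\infty$.

Suppose $m<n/2$, and define $r$ by $m\theta_dr^d=\frac34\log m$. Consider the graph in which the roles of vertices and relays are exchanged. Its ratio of intensities exceeds $2$, so its expected number of isolated vertices is at most $m^{-1/2+o(1)}$. By (\ref{disc}) it is connected at radius $r$ with probability tending to one. By Lemma~\ref{lem:lower}, $M_n(m)>r$ with probability tending to one. On these two events, at radius $M_n(m)$ every vertex has a relay in range, and any two relays are linked by a chain of alternating relays and vertices. Hence $G_n(m,M_n(m))$ is connected. \qed

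\medskip
\noindent{\bf Proof of Theorem~\ref{thm:gumbel}.}
Define $r$ by $nr^d=\lam_n+x/(\bc\,\theta_d)$. By Proposition~\ref{prop:q}(2), $nq(nr^d)\to e^{-x}$. Theorem~\ref{thm:hit} and Lemma~\ref{lem:poisson} give
\[
\Pr(\rho_n\le r)=\Pr(W(r)=0)+o(1)\to\exp(-e^{-x}).
\]
The equation for $\lam_n$ reads $b_n=\log n+D(\lam_n)$. In particular $\lam_n=(\bc\,\theta_d)^{-1}\log n+O((\log n)^\gamma)$. The three expansions now follow from Theorem~\ref{thm:D}. For the last, note that when $d=2$ and $c\ge4$,
\[
\lam_n^{1/3}=\Big(\frac{\log n}{4\pi}\Big)^{1/3}+O\big((\log n)^{-1/3}\big).\qed
\]

\noindent{\bf Proof of Corollary~\ref{cor}.}
(1) By (\ref{EW}), $\E W(r_n)\ge\beta\exp(D(nr_n^d))$ for large $n$, with equality if $c\le2^d$. Apply Theorem~\ref{thm:D} and Lemma~\ref{lem:poisson}.

(2) The lower bound follows from Lemma~\ref{lem:lower} and the Borel--Cantelli lemma. For the upper bound fix $a>1$, define $r_n$ by $\bc\,\theta_dnr_n^d=a\log n$, and let $n_j=j^k$. By (\ref{disc}), the graph $G_{n_j}(cn_j,r_{n_{j+1}})$ is disconnected with probability at most $n_j^{1-a+o(1)}+n_j^{-1}$. The expected number of points of $\cP^{(1)}_{n_{j+1}}\setminus\cP^{(1)}_{n_j}$ that would be isolated if added singly to this graph is at most $n_j^{1-a+o(1)}$. Both bounds are summable in $j$ if $k$ is large. When the graph is connected and there is no such point, $G_n(cn,r_n)$ is connected for all $n\in[n_j,n_{j+1}]$, provided $j$ is large. Apply the Borel--Cantelli lemma and let $a\downarrow1$. \qed

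\medskip
\noindent{\bf Proof of Theorem~\ref{thm:jump}.}
Fix $\beta>0$ and choose $r$ with $nq(nr^d)=\beta$. By (\ref{window}) we may assume $r<\rho_n\le(1+\ep)r$ for any fixed $\ep\in(0,1]$, provided that we let $\beta\to\infty$ at the end.

Suppose $c<2^d$. We use a thinning argument in the manner of \cite{ACCFR83}. Choose $\delta\in(0,1)$ with $c/(1-\delta)<2^d$, and delete each vertex independently with probability $\delta$. By Theorem~\ref{thm:D}(1), the thinned graph at radius $r$ still has $O(1)$ isolated vertices on average. By Lemmas~\ref{lem:small}(2) and~\ref{lem:large}, its covered vertices all lie in one component except with probability $O(n^{-b})$, where $b>0$ does not depend on $\beta$.

Let $G^\circ$ be the subgraph of $G_n(cn,r)$ on the covered vertices, and let $k=\lceil a\log n\rceil$. If fewer than $k$ vertices separate two others in $G^\circ$, then the thinning deletes the former and keeps the latter with probability at least $\delta^k(1-\delta)^2$. Such a separation therefore has probability $O(n^{-b}\delta^{-k})$. For small $a$, it follows that $G^\circ$ is $k$-connected with probability tending to one.

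Next, count the pairs formed by an uncovered vertex and a relay within distance $2r$ of it that has fewer than $k$ vertices within distance $r$. Their expected number is at most $C\beta\lam\,\Pr(Po(\theta_d\lam)<k)$, which tends to zero for small $a$. At radius $\rho_n$ every vertex has a relay in range. So with probability tending to one, each vertex outside $G^\circ$ then has at least $k$ neighbours in $G^\circ$. Adding such vertices preserves $k$-connectivity.

Suppose $c\ge2^d$, and measure distances in units of $r$. Since $D(\lam)\to\infty$, we have $\Pr(Y=\emptyset\mid I)\to0$. By Lemma~\ref{lem:BM}, conditionally on $I$, the set $Y$ is $\ep$-dense with probability tending to one. In that case $\cC(Y)\supset B_O(2-\ep)$. Given $I$ and $Y$, the process $\Phi^{(1)}$ is Poisson outside $\cC(Y)$. So with conditional probability tending to one it has at most $C\ep\lam$ points in $B_O(2+2\ep)$. As $\E W(r)=\beta$, with probability tending to one every vertex that is isolated at radius $r$ has degree at most $C\ep\lam$ at radius $\rho_n$. Such a vertex exists by (\ref{window}), and $\ep$ is arbitrary. \qed

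\end{document}
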